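\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\scshape Proof:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{subsection}

\newcommand\field{\mathfrak{k}}
\newcommand\og{\mathfrak{M}_d(V)}
\newcommand\pt{\mathfrak{e}}
\newcommand\A{\mathbb{A}}
\newcommand\Oh{\ensuremath{\mathfrak{O}}}
\newcommand\OR{\mathfrak{OR}}
\newcommand\ON{\mathfrak{ON}}
\newcommand\SC{\mathfrak{S}_C}
\newcommand\tord{\vartriangleright}
\newcommand\init{\operatorname{in}_{\tord}}
\newcommand\wt{\operatorname{wt}}
\newcommand\rank{\operatorname{rank}}

\title{A short proof of the Raghavan--Upadhyay theorem\\
on initial ideals of tangent cones\\
in orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

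\begin{document}
\maketitle

\begin{abstract}
Raghavan and Upadhyay determined the initial ideals of tangent cones to
Schubert varieties in orthogonal Grassmannians. We give a short proof of
their theorem, valid for all of their term orders. Each forbidden monomial
is divisible by the initial term of one explicit Pfaffian, and the other
monomials are linearly independent by an induction on the fixed point.
Standard monomial theory is not used. The formula for the Hilbert function,
on which the original proof rests, comes out as a corollary, and so does an
explicit Gr\"obner basis.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The subject of this paper is the main theorem of Raghavan and
Upadhyay~\cite{ru2}. It concerns the tangent cone at a torus fixed point to
a Schubert variety $X(w)$ in an orthogonal Grassmannian. It says that the
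initial ideal of this cone, in suitable term orders, is spanned by the
monomials that are not \Oh-dominated by~$w$ (Theorem~\ref{t:main}).

The corresponding results for ordinary and symplectic Grassmannians
\cite{kr,gr} are obtained by showing that the usual generators of the ideal
form a Gr\"obner basis. In the orthogonal case they do not. The proof
in~\cite{ru2} therefore builds further elements of the ideal by a double
induction, which requires replacing chains by shorter ``new forms'' and
comparing the two. It then concludes by the Hilbert function formula
of~\cite{ru1}, whose proof combines standard monomial theory with a long
bijective argument. Upadhyay's extension to Richardson
varieties~\cite{u} uses an RSK correspondence for the count, and retains
the construction of~\cite{ru2}.

Neither ingredient is needed here. We first express \Oh-domination by one
statistic, the \emph{weight} of a chain: cut the chain into blocks, and add
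to its length the number of closed blocks of odd size. The weight behaves
like the rank of a skew-symmetric matrix, the correction for odd blocks
reflecting the fact that such a rank is even. To a chain we then attach a
single Pfaffian. Its initial term is the chain, and it vanishes wherever
the relevant rank is less than the weight. This gives one half of the
theorem. The other half is the linear independence of the \Oh-dominated
monomials, which we prove by moving the fixed point up one step at a time.

Two ideas are borrowed. Pfaffians of matrices with repeated indices and a
block of zeros were used by Marberg and Pawlowski~\cite{mp} for
skew-symmetric matrix Schubert varieties. Their term order is antidiagonal,
and they point out that their results do not translate easily into those
of~\cite{ru2}. Our matrices have several blocks of zeros, dictated by the
chain. The induction along a simple reflection is Knutson's~\cite{k1},
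and is a geometric vertex decomposition in the sense of~\cite{kmy}. Knutson
degenerates Schubert patches of any type to subword complexes, and
in~\cite{k2} he obtains these as lexicographic initial complexes by
Frobenius splitting. The deep point in those papers is that the limit is
reduced. We need only the elementary, set-theoretic part of the
degeneration, and we prove it (Lemma~\ref{l:functions}).

The theorem is stated in \S\ref{s:theorem}. Weights are introduced in
\S\ref{s:weight} and the Pfaffians in \S\ref{s:pfaffian}, and the proof is
completed in \S\ref{s:proof}. From \cite{ru1,ru2} we take only the
definitions that enter the statement. Otherwise we use textbook facts about
Pfaffians, term orders, and the Bruhat decomposition.

\section{The theorem}\label{s:theorem}

After fixing notation in \S\ref{ss:setup}--\ref{ss:domination}, we state
the theorem in \S\ref{ss:theorem} and reduce it to two propositions. An
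example follows in \S\ref{ss:example}.

\subsection{The set up}\label{ss:setup}

Let $\field$ be an algebraically closed field of characteristic other
than~$2$, let $d\geq1$, and write $k^*=2d+1-k$. Let $V$ have basis
$e_1,\ldots,e_{2d}$, and give it the symmetric form in which $e_k$ pairs to
$1$ with $e_{k^*}$ and to $0$ with the other basis vectors. The
\emph{orthogonal Grassmannian} $\og$ is the $\mathrm{SO}(V)$-orbit of the
subspace $\langle e_1,\ldots,e_d\rangle$. Let $B$ be the group of upper
triangular elements of $\mathrm{SO}(V)$.

Let $I(d)$ consist of the subsets $v=\{v_1<\cdots<v_d\}$ of
$\{1,\ldots,2d\}$ that contain exactly one of $k,k^*$ for every $k$ and
have evenly many entries greater than~$d$. Write $v\leq w$ if $v_n\leq w_n$
for all~$n$. Let $\pt^v$ be the span of the $e_c$ with $c\in v$. The orbits
$B\pt^v$, $v\in I(d)$, partition $\og$. The \emph{Schubert variety} $X(w)$
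is the closure of $B\pt^w$, and it contains $\pt^v$ precisely when
$v\leq w$.

\subsection{Co-ordinates and the ideal of the tangent cone}\label{ss:coords}

Fix $v\in I(d)$. Let $\A^v\subseteq\og$ be the open set of subspaces having
a basis of the form
\begin{equation}\label{e:basis}
 e_c+\sum_{r\notin v}X_{(r,c)}\,e_r\qquad(c\in v).
\end{equation}
We call $r$ the row index and $c$ the column index of $(r,c)$. The only
constraint on the coefficients is $X_{(r,c)}=-X_{(c^*,r^*)}$. So $\A^v$ is
an affine space with origin $\pt^v$, and its co-ordinates are indexed by
the first of the sets
\[
 \OR=\{(r,c)\mid r\notin v,\ c\in v,\ r<c^*\},\qquad
 \ON=\{(r,c)\in\OR\mid r>c\}.
\]

It is convenient to renumber the co-ordinates. Let
$\bar v_1<\cdots<\bar v_d$ be the complement of $v$ in $\{1,\ldots,2d\}$,
and put
\[
 x_{ab}=X_{(\bar v_a,\bar v_b^*)}\qquad(1\leq a,b\leq d).
\]
Then $x=(x_{ab})$ is a generic skew-symmetric matrix. An \emph{arc} is a
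pair $(a,b)$ with $1\leq a<b\leq d$; its \emph{ends} are $a$ and~$b$. We
identify the arc $(a,b)$ with the element $(\bar v_a,\bar v_b^*)$ of $\OR$,
and also with the variable $x_{ab}$. In this way all the $\A^v$ have the
same co-ordinate ring $P=\field[x_{ab}\mid a<b]$. The set of arcs that lie
in $\ON$ does depend on~$v$.

For $w\in I(d)$, put $Y(v,w)=X(w)\cap\A^v$, and let $I\subseteq P$ be the
ideal of all functions vanishing on it. The element of $B$ that multiplies
$e_r$ by $\lambda$ for $r\notin v$, and $e_c$ by $\lambda^{-1}$ for
$c\in v$, multiplies $x$ by~$\lambda^2$. Hence $I$ is homogeneous. For
$v\leq w$ it is thus the ideal of the tangent cone to $X(w)$ at~$\pt^v$.

\subsection{The term order}\label{ss:order}

We allow any term order $\tord$ on $P$ with the following property.
\begin{quote}
$(\star)$ Let $(a,b)$ and $(a,b')$ be in $\ON$, with $b<b'$. Let $F$ and
$F'$ be monomials in arcs of $\ON$ all of whose ends exceed~$a$. If
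$x_{ab}F$ and $x_{ab'}F'$ have the same multiset of ends, then
$x_{ab}F\tord x_{ab'}F'$.
\end{quote}
All three kinds of order considered in \cite[\S1.6]{ru2} have this
property, as we now check. Note that the two monomials in $(\star)$ have
the same degree.
\begin{itemize}
\item The first is homogeneous lexicographic. The variables in $\ON$ are
ordered so that $x_{ab}>x_{a'b'}$ if $a<a'$, or if $a=a'$ and $b<b'$. The
largest variable occurring in $(\star)$ is then $x_{ab}$, and it occurs
only on the left.
\item The second is reverse lexicographic. The variables in $\ON$ are
ordered so that $x_{ab}>x_{a'b'}$ if $a>a'$, or if $a=a'$ and $b<b'$. The
smallest variable occurring in $(\star)$ is then $x_{ab'}$, and it occurs
only on the right.
\item The third \cite[\S1.6.1]{ru2} compares degrees, then multisets of
ends (called projections there), and then the factors of least row index.
If each monomial has one such factor, and these are distinct elements of
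$\ON$, the larger column index wins. This gives $(\star)$, since
$\bar v_b^*>\bar v_{b'}^*$.
\end{itemize}

\subsection{$v$-chains and \Oh-domination}\label{ss:domination}

A \emph{chain} is a sequence of arcs $\alpha_n=(a_n,b_n)$, possibly empty,
with $a_1>a_2>\cdots$ and $b_1>b_2>\cdots$. A \emph{$v$-chain} is a chain
contained in $\ON$. The following definitions are those of
\cite[\S2.2, \S5.3]{ru1}.

Let $C$ be a $v$-chain, and let $r_n=\bar v_{a_n}$ and
$c_n=\bar v_{b_n}^*$ be the row and column indices of~$\alpha_n$. Call
$\alpha_n$ and $\alpha_{n+1}$ \emph{connected} if
\begin{equation}\label{e:connected}
 a_n\leq b_{n+1}\ \ (\text{that is, } r_n\leq c_{n+1}^*)
 \qquad\text{and}\qquad r_{n+1}>r_n^*.
\end{equation}
This relation divides $C$ into runs of consecutive elements, its
\emph{components}. If $\alpha_n$ is the last element of a component of odd
size, it has \emph{type H} when $r_n>d$ and \emph{type S} when $r_n\leq d$.
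All other elements have \emph{type V}. Form a set $\SC$ by letting
$\alpha_n$ contribute
\[
\begin{array}{ll}
 (c_n^*,c_n) & \text{if it has type V},\\
 (c_n^*,c_n)\text{ and }(r_n,r_n^*) & \text{if it has type H},\\
 (r_n,c_n)\text{ and }(c_n^*,r_n^*) & \text{if it has type S}.
\end{array}
\]
Every $(r,c)\in\SC$ has $r>c$, and no two of these pairs share a row or a
column. Deleting their column indices from $v$ and inserting their row
indices produces an element $w_C$ of $I(d)$. For the empty chain, $w_C=v$.

A monomial is \emph{\Oh-dominated by $w$} if $w_C\leq w$ for every
$v$-chain $C$ in its support. We add ``at $v$'' when the fixed point has to
be specified. A divisor of an \Oh-dominated monomial is \Oh-dominated.

\subsection{The theorem}\label{ss:theorem}

\begin{theorem}[{\cite[Theorem 1.8.1]{ru2}}]\label{t:main}
Let $v\leq w$ in $I(d)$, let $I$ be the ideal of the tangent cone to $X(w)$
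at $\pt^v$, and let $\tord$ satisfy $(\star)$. The monomials in $\OR$ that
are not \Oh-dominated by $w$ form a basis of\/ $\init I$. Thus $P/\init I$
is the Stanley--Reisner ring of the simplicial complex on $\OR$ whose faces
are the square-free monomials \Oh-dominated by~$w$.
\end{theorem}

\begin{proof}
Proposition~\ref{p:initial} shows that every monomial not \Oh-dominated by
$w$ lies in $\init I$. So the monomials outside $\init I$, which form a
basis of $P/I$, are all \Oh-dominated. Proposition~\ref{p:independent}
shows that the \Oh-dominated monomials are linearly independent in $P/I$.
The two sets of monomials therefore coincide. The last assertion follows
because \Oh-domination depends only on the support.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.3.1]{ru1}}]
The dimension of the part of $P/I$ of degree $m$ is the number of monomials
of degree $m$ that are \Oh-dominated by~$w$. \hfill$\Box$
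\end{corollary}

\subsection{An example}\label{ss:example}

Let $d=5$, $v=\{1,2,3,4,5\}$ and $w=\{3,4,5,9,10\}$, as in
\cite[\S1.9]{ru2}. Then $Y(v,w)$ consists of the skew-symmetric matrices of
rank at most~$2$. The chain $(3,4),(1,2)$ is not \Oh-dominated by $w$, and
it is the initial term of the Pfaffian
$x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$. The chain $(3,5),(2,4),(1,3)$ is
not \Oh-dominated either, but its monomial is not divisible by the initial
term of any $4\times4$ Pfaffian of~$x$. It is, however, the initial term of
\[
 \det\begin{pmatrix}
 x_{13}&x_{14}&x_{15}\\ x_{23}&x_{24}&x_{25}\\ 0&x_{34}&x_{35}
 \end{pmatrix},
\]
which is the element of $I$ obtained in \cite{ru2} by cancelling initial
terms. Up to sign, these two polynomials are the ones that
\S\ref{s:pfaffian} attaches to the two chains. The first chain has two
blocks, and the second has one.

\section{The weight of a chain}\label{s:weight}

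The aim of this section is Corollary~\ref{c:criterion}, which expresses
\Oh-domination by numerical inequalities. Components and types play no
further role after that.

\subsection{Heights}

For $\theta\in I(d)$ and $0\leq t\leq d$, let $h_\theta(t)$ be the number
of entries of $\theta$ greater than $d+t$. Exactly $t$ entries of $\theta$
lie in the interval $(d-t,d+t]$, so $h_\theta(t)+t$ entries are greater
than $d-t$. Consequently
\begin{equation}\label{e:order}
 \theta\leq w\iff h_\theta(t)\leq h_w(t)\ \text{ for }0\leq t\leq d.
\end{equation}
The condition for $t=0$ may be omitted, because $h_\theta(0)$ is
$h_\theta(1)$ rounded up to an even number.

Let $h=h_v(t)$. The complement of $v$ is its image under $*$, so it has $h$
entries in $[1,d-t]$ and $t$ entries in $(d-t,d+t]$. Hence
\begin{equation}\label{e:thresholds}
 \bar v_a>d-t\iff a>h,\qquad\qquad \bar v_a>d+t\iff a>h+t.
\end{equation}

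\subsection{Blocks and weights}

Nothing in this subsection depends on~$v$. For $0\leq i\leq j\leq d$, let
$Q(i,j)$ be the set of arcs $(a,b)$ with $a>i$ and $b>j$. Let
$C\colon(a_1,b_1),\ldots,(a_\ell,b_\ell)$ be a chain in $Q(i,j)$. Call the
index $n$ a \emph{cut} if
\[
 a_n>j,\quad\text{and either $n=\ell$ or $a_n>b_{n+1}$}.
\]
Breaking $C$ after each cut divides it into \emph{blocks}. A block is
\emph{closed} if it ends at a cut, and \emph{open} otherwise. Only the last
block can be open. The \emph{weight} of $C$ is
\[
 \wt_j(C)=\ell+(\text{the number of closed blocks of odd size}).
\]
For a monomial $F$, let $\rho_F(i,j)$ be the largest value of $\wt_j$ on
the chains in $Q(i,j)$ that lie in the support of~$F$. The empty chain has
weight~$0$.

\begin{lemma}\label{l:rho}
\begin{enumerate}
\item $\rho_F(i,j)\geq\rho_F(i',j')$ if $i\leq i'$ and $j\leq j'$.
\item $\rho_F(i,i)$ is even.
\item If $i<j<d$ and $x_{i+1,j+1}$ divides $F$, then
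$\rho_F(i,j)\geq1+\rho_F(i+1,j+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lowering $j$ destroys no cut. Since the $a_n$ decrease, any new cut
comes after all the old ones. So closed blocks remain closed blocks, and
the weight does not drop.

(2) For a non-empty chain in $Q(i,i)$ the last index is a cut, so all
blocks are closed.

(3) Append $(i+1,j+1)$ to a chain of length $\ell$ in $Q(i+1,j+1)$. The
result is a chain in $Q(i,j)$. If $\ell$ was a cut, then $a_\ell>j+1$, and
so it is still a cut. As in (1), closed blocks remain closed blocks, while
the length grows by one.
\end{proof}

\subsection{\Oh-domination in terms of weights}

\begin{proposition}\label{p:height}
Let $0\leq t\leq d$, $h=h_v(t)$ and $j=h+t$. If $C$ is a $v$-chain and $C'$
is its intersection with $Q(h,j)$, then $h_{w_C}(t)=h+\wt_j(C')$.
\end{proposition}

\begin{proof}
Use the notation of \S\ref{ss:domination}. The chain $C'$ is an initial
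segment $\alpha_1,\ldots,\alpha_\ell$ of~$C$. The difference $h_{w_C}(t)-h$
counts the pairs $(r,c)\in\SC$ with $c\leq d+t<r$. Let the \emph{score} of
$\alpha_n$ be the number of such pairs that it contributes. We have
$c_n\leq d$, since $c_n<r_n<c_n^*$. By \eqref{e:thresholds}, the score is
\[
 [b_n>j]\ \text{ for type V},\qquad
 [b_n>j]+[a_n>j]\ \text{ for type H},\qquad
 [n\leq\ell]\ \text{ for type S},
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. We must
show that the scores add up to $\wt_j(C')$.

If $n\leq\ell$, the score is $1$, except that it is $2$ when $a_n>j$ and
$\alpha_n$ ends a component of odd size.

Suppose that $n>\ell$ and $b_n>j$. Then $a_n\leq h$, that is,
$r_n\leq d-t$. So $\alpha_n$ is not of type~H. It also ends its component,
because a successor would have $r_{n+1}<r_n<r_n^*$. If its score is
positive, it has type V, and so it is connected to $\alpha_{n-1}$. This
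gives $r_{n-1}>r_n^*>d+t$, that is, $a_{n-1}>j$. Thus the only element
beyond $C'$ that can score is $\alpha_{\ell+1}$, and it can do so only if
it is connected to $\alpha_\ell$ and $a_\ell>j$.

Next let $n<\ell$ and $a_n>j$. Then $r_{n+1}>d-t\geq r_n^*$. By
\eqref{e:connected}, $\alpha_n$ ends its component exactly when $n$ is a
cut. The indices with $a_n>j$ form an initial segment, so the closed blocks
that end before $\ell$ are exactly the components that end at such an~$n$.
This proves the formula unless the last block $D$ of $C'$ is closed, that
is, unless $a_\ell>j$.

In that case there are two possibilities. If $\alpha_\ell$ ends its
component, the component is $D$, and $\alpha_\ell$ scores an extra $1$
exactly when $D$ has odd size. If it does not, then
$b_{\ell+1}\geq a_\ell>j$, and by the above the component is
$D\cup\{\alpha_{\ell+1}\}$. Then $\alpha_{\ell+1}$ has type V and score $1$
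if $D$ has odd size, and type S and score $0$ otherwise. Either way the
formula holds.
\end{proof}

By \eqref{e:thresholds}, an arc of $Q(h,h+t)$ has
$\bar v_a>d-t\geq\bar v_b^*$. Thus
\begin{equation}\label{e:QinON}
 Q\bigl(h_v(t),\,h_v(t)+t\bigr)\subseteq\ON.
\end{equation}
So, as $C$ runs over the $v$-chains in the support of a monomial $F$, the
largest value of $h_{w_C}(t)$ is $h+\rho_F(h,h+t)$. With \eqref{e:order}
this gives the criterion we want.

\begin{corollary}\label{c:criterion}
A monomial $F$ is \Oh-dominated by $w$ at $v$ if and only if
\begin{equation}\label{e:criterion}
 h_v(t)+\rho_F\bigl(h_v(t),\,h_v(t)+t\bigr)\leq h_w(t)
\end{equation}
for $1\leq t\leq d$. In that case the inequality holds for $t=0$ too.
\hfill$\Box$
\end{corollary}

\section{The Pfaffian attached to a chain}\label{s:pfaffian}

We now construct the elements of $I$ that the theorem calls for. Recall
that the Pfaffian of a skew-symmetric matrix of even size is a signed sum
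over the perfect matchings of its rows, and that its square is the
determinant.

\subsection{The construction}

Let $C\colon(a_1,b_1),\ldots,(a_\ell,b_\ell)$ be a non-empty chain in
$Q(i,j)$. Let $A$ be the $2\ell\times2\ell$ skew-symmetric matrix obtained
by taking from $x$ the rows and columns
\[
 a_1,\ b_1,\ a_2,\ b_2,\ \ldots,\ a_\ell,\ b_\ell.
\]
A number may occur twice in this list, and we regard its two occurrences as
different \emph{positions}. Obtain $A'$ from $A$ by putting $0$ in the row
and column at positions $a_m$ and $a_n$, whenever $m$ and $n$ belong to the
same block. Define $f_{C,j}$ to be the Pfaffian of~$A'$.

We note for use below that
\begin{equation}\label{e:positions}
 \text{all positions exceed $i$, and all but the $a_n$ of an open block
 exceed $j$.}
\end{equation}
In particular, every non-zero entry of $A'$ is, up to sign, an arc
of~$Q(i,j)$.

\subsection{The initial term}

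\begin{lemma}\label{l:term}
If $Q(i,j)\subseteq\ON$, the initial term of $f_{C,j}$ is
$x_C:=\prod_n x_{a_nb_n}$.
\end{lemma}

\begin{proof}
The matching that pairs each $a_n$ with $b_n$ contributes $x_C$. Take any
other matching whose contribution is non-zero, and let $n$ be the largest
index for which it does not pair the positions $a_n$ and~$b_n$. The partner
$b'$ of $a_n$ is then $a_m$ or $b_m$ for some $m<n$.

We claim that $b'>b_n$. This is clear if the partner is $b_m$. If it is
$a_m$, then $m$ and $n$ lie in different blocks, so there is a cut $k$ with
$m\leq k<n$. Hence $a_m\geq a_k>b_{k+1}\geq b_n$.

Cancel the factors $x_{a_kb_k}$, $k>n$, from both contributions. What
remains is $x_{a_nb_n}F$ and $\pm x_{a_nb'}F'$, where all ends in $F$ and
$F'$ exceed $a_n$. The two monomials have the same multiset of ends. By
$(\star)$ the first is the larger.
\end{proof}

\subsection{The vanishing}

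Let $x[j,i]$ be the submatrix of $x$ with the rows greater than $j$ and the
columns greater than~$i$.

\begin{lemma}\label{l:rank}
At any point where $f_{C,j}\neq0$, we have $\rank x[j,i]\geq\wt_j(C)$.
\end{lemma}

\begin{proof}
Let $m$ be the size of the open block ($m=0$ if there is none), and let
$\kappa$ be the number of closed blocks of odd size. Delete from $A$ and
$A'$ the $m$ rows at the positions $a_n$ of the open block. As $A'$ is
invertible, what is left of it has rank $2\ell-m$. By \eqref{e:positions},
what is left of $A$ has rank at most $\rank x[j,i]$. What is left of $A-A'$
is zero apart from one skew-symmetric square for each closed block, of the
same size as the block. A skew-symmetric matrix of odd size is singular, so
these squares have total rank at most $\ell-m-\kappa$. Therefore
\[
 2\ell-m\leq\rank x[j,i]+(\ell-m-\kappa),
\]
which says that $\rank x[j,i]\geq\ell+\kappa$.
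\end{proof}

\begin{proposition}\label{p:initial}
Let $v\leq w$. Every monomial that is not \Oh-dominated by $w$ lies
in\/~$\init I$.
\end{proposition}

\begin{proof}
Let $F$ be such a monomial. By Corollary~\ref{c:criterion}, there are $t$
and a chain $C$ in the support of $F$ such that, with $h=h_v(t)$ and
$j=h+t$,
\begin{equation}\label{e:violation}
 C\subseteq Q(h,j)\qquad\text{and}\qquad h+\wt_j(C)>h_w(t).
\end{equation}
Since $v\leq w$, the chain $C$ is not empty.

For $L\in\og$, consider the dimension of the image of $L$ in
$V/\langle e_1,\ldots,e_{d+t}\rangle$. It is constant on $B$-orbits, cannot
increase under specialization, and equals $h_w(t)$ at $\pt^w$. So it is at
most $h_w(t)$ on $X(w)$. For $L\in\A^v$ we compute it from
\eqref{e:basis}. The $h$ basis vectors with $c>d+t$ contribute $h$. The
others contribute the rank of the matrix of the $X_{(r,c)}$ with
$c\leq d+t<r$, and this matrix is $x[j,h]$, up to the order of its columns,
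by \eqref{e:thresholds}. Hence on $Y(v,w)$ we have
\[
 \rank x[j,h]\leq h_w(t)-h<\wt_j(C).
\]
Lemma~\ref{l:rank} now gives $f_{C,j}\in I$. By \eqref{e:QinON} and
Lemma~\ref{l:term}, its initial term is $x_C$, which divides~$F$.
\end{proof}

Together with Theorem~\ref{t:main}, this proof shows that the Pfaffians
$f_{C,j}$, for all $t$ and $C$ satisfying \eqref{e:violation}, form a
Gr\"obner basis of $I$ in every term order with property~$(\star)$.

\section{The proof of linear independence}\label{s:proof}

It remains to prove the following. No term order is involved, and we do not
assume $v\leq w$.

\subsection{Setting it up}\label{ss:step}

\begin{proposition}\label{p:independent}
For $v,w\in I(d)$, the monomials \Oh-dominated by $w$ at $v$ are linearly
independent as functions on $Y(v,w)$.
\end{proposition}

The proof, in \S\ref{ss:induction}, is by descending induction on~$v$. If
$v$ contains all of $d+2,\ldots,2d$, it is the greatest element of $I(d)$,
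by \eqref{e:order}. Suppose that it does not. Let $q$ be the least integer
$\geq d+2$ that is not in $v$, and let $p$ be the largest entry of $v$
below~$q$. Write
\[
 q=d+t+1,\qquad h=h_v(t),\qquad\text{so that}\quad 1\leq t\leq d-1.
\]
Since $v$ contains one of $d$ and $d+1$, there are two cases. In the
\emph{ordinary} case $p=q-1$. In the \emph{exceptional} case $p=d$ and
$q=d+2$.

Let $s$ be the permutation $(p\ q)(q^*\ p^*)$. If $\theta\in I(d)$ contains
$p$ but not $q$, then $s\theta\in I(d)$ and
\begin{equation}\label{e:raise}
 h_{s\theta}(t)=h_\theta(t)+1,\qquad
 h_{s\theta}(t')=h_\theta(t')\quad\text{for }t'\geq1,\ t'\neq t.
\end{equation}
Put $v'=sv$, so that $v'>v$. Put $w'=sw$ if $w$ contains $p$ but not $q$,
and $w'=w$ otherwise. Thus $w'\geq w$.

The least element of the complement of $v$ above $q^*=d-t$ is $p^*$, and
the least one above $d+t$ is~$q$. By \eqref{e:thresholds}, the co-ordinate
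$y:=X_{(p^*,q^*)}$ on $\A^v$ is therefore
\[
 y=x_{h+1,\,h+t+1}.
\]

\subsection{Monomials at $v$ and at $v'$}

\begin{lemma}\label{l:monomials}
Let the monomial $F$ be \Oh-dominated by $w$ at~$v$.
\begin{enumerate}
\item If $y$ divides $F$, then $F$ is \Oh-dominated by $w$ at~$v'$.
\item In any case, $F$ is \Oh-dominated by $w'$ at~$v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_F$ and $m=\rho(h+1,h+t+1)$. By \eqref{e:raise}, passing
from $v$ to $v'$ changes the left side of \eqref{e:criterion} only at $t$
among the values $1,\ldots,d$, and there it becomes $h+1+m$. So we must
show that $h+1+m$ is at most $h_w(t)$ in (1), and at most $h_{w'}(t)$
in~(2).

(1) Lemma~\ref{l:rho}(3) gives $h+1+m\leq h+\rho(h,h+t)\leq h_w(t)$.

(2) We may assume $h_w(t)\leq h+m$. Since $q\notin v$, we have
$h_v(t+1)=h$. By \eqref{e:criterion} at $t+1$ and Lemma~\ref{l:rho}(1),
\[
 h+m\geq h_w(t)\geq h_w(t+1)\geq h+\rho(h,h+t+1)\geq h+m.
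\]
Hence $h_w(t)=h+m$ and $q\notin w$. It is enough to show that $p\in w$, for
then $w'=sw$ and $h_{w'}(t)=h+m+1$.

In the ordinary case $h_v(t-1)=h+1$, and \eqref{e:criterion} at $t-1$ gives
\[
 h_w(t-1)\geq h+1+\rho(h+1,h+t)\geq h+1+m>h_w(t).
\]
So $p=d+t$ belongs to~$w$.

In the exceptional case $t=1$, and $h=h_v(0)$ is even. We have
\[
 h+m=h_w(1)\geq h+\rho(h,h+1)\geq h+\rho(h+1,h+1)\geq h+m.
\]
Equality holds throughout, so $h_w(1)$ is even by Lemma~\ref{l:rho}(2). As
$h_w(0)$ is even too, $d+1\notin w$. So $p=d$ belongs to~$w$.
\end{proof}

\subsection{Functions at $v$ and at $v'$}

Define elements $\sigma$ and $u(\lambda)$, $\lambda\in\field$, of
$\mathrm{SO}(V)$ by
\[
 \sigma\colon e_k\mapsto e_{s(k)},\qquad\qquad
 u(\lambda)\colon\ e_{q^*}\mapsto e_{q^*}+\lambda e_{p^*},\quad
 e_p\mapsto e_p-\lambda e_q,
\]
where $u(\lambda)$ fixes the other basis vectors. We need four facts about
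them.
\begin{itemize}
\item[(a)] $u(\lambda)$ preserves $\A^v$. It adds $\lambda$ to $y$ and
leaves the other variables unchanged. This is read off from
\eqref{e:basis}.
\item[(b)] $\sigma$ maps $\A^{v'}$ onto $\A^v$ and is the identity in the
co-ordinates $x_{ab}$. Indeed, $s$ commutes with $*$, and in both the
ordinary and the exceptional case it maps the complement of $v'$ onto that
of $v$ preserving order.
\item[(c)] For $\varepsilon\neq0$, the element
$u(1/\varepsilon)\,\sigma\,u(-\varepsilon)$ lies in~$B$. Indeed, on
$\langle e_{q^*},e_{p^*}\rangle$ it acts by
\[
 \begin{pmatrix}1&0\\1/\varepsilon&1\end{pmatrix}
 \begin{pmatrix}0&1\\1&0\end{pmatrix}
 \begin{pmatrix}1&0\\-\varepsilon&1\end{pmatrix}
 =\begin{pmatrix}-\varepsilon&1\\0&1/\varepsilon\end{pmatrix},
\]
and on $\langle e_p,e_q\rangle$ by the same matrix with $-\varepsilon$ in
place of~$\varepsilon$.
\item[(d)] $U=\{u(\lambda)\mid\lambda\in\field\}$ is the root subgroup of
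the negative of a simple root, and $\sigma$ represents the corresponding
reflection. So the closure of $UB$ is a group, namely the minimal parabolic
subgroup $B\cup B\sigma B$ (see \cite[Chapter~8]{sp}).
\end{itemize}

\begin{lemma}\label{l:functions}
Let $f\in P$ be non-zero and vanish on $Y(v,w)$. Let $\delta$ be its degree
in $y$, and let $g$ be the coefficient of $y^\delta$ in~$f$.
\begin{enumerate}
\item $g$ vanishes on $Y(v',w)$.
\item If $\delta=0$, then $f$ vanishes on $Y(v',w')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L\in Y(v',w)$. The co-ordinates $z(\varepsilon)$ of
$u(-\varepsilon)L$ in $\A^{v'}$ are rational functions of $\varepsilon$,
regular at $0$, and $z(0)$ gives the co-ordinates of~$L$. By (a), (b) and
(c), for all but finitely many $\varepsilon$ the point
\[
 L_\varepsilon=u(1/\varepsilon)\,\sigma\,u(-\varepsilon)L
\]
lies in $Y(v,w)$, and its co-ordinates are $z(\varepsilon)$ with
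$1/\varepsilon$ added to~$y$. So the rational function
$\varepsilon^\delta f(L_\varepsilon)$ is identically zero. Its value at
$\varepsilon=0$ is $g(z(0))=g(L)$.

(2) Let $Z$ be the closure of $U\,X(w)$. By (a), $f$ vanishes on
$U\,Y(v,w)=U\,X(w)\cap\A^v$. As $\A^v$ is open, $f$ vanishes on
$Z\cap\A^v$. By (d), $Z$ is stable under $B$ and $\sigma$. It therefore
contains $\pt^w$ and $\sigma\pt^w=\pt^{sw}$, hence $X(w')$, and hence
$\sigma X(w')$. So $f$ vanishes on $\sigma Y(v',w')$, and (b) gives the
assertion.
\end{proof}

\subsection{The induction}\label{ss:induction}

We can now prove Proposition~\ref{p:independent}. Suppose that a non-zero
polynomial $f$ vanishes on $Y(v,w)$, and that all its monomials are
\Oh-dominated by $w$ at~$v$. Considering the empty chain shows that
$v\leq w$.

If $v$ is the greatest element of $I(d)$, then $w=v$ and $X(w)=\og$. So $f$
vanishes on all of $\A^v$, which is absurd.

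Otherwise take $v'$, $w'$ and $y$ as in \S\ref{ss:step}, and $\delta$ and
$g$ as in Lemma~\ref{l:functions}. If $\delta>0$, the non-zero polynomial
$g$ vanishes on $Y(v',w)$. The monomials of $y^\delta g$, and so those of
$g$, are \Oh-dominated by $w$ at $v'$ by Lemma~\ref{l:monomials}(1). If
$\delta=0$, then $f$ vanishes on $Y(v',w')$, and its monomials are
\Oh-dominated by $w'$ at $v'$ by Lemma~\ref{l:monomials}(2). Since $v'>v$,
both cases contradict the induction hypothesis. This proves
Proposition~\ref{p:independent}, and with it Theorem~\ref{t:main}.
\hfill$\Box$

\end{document}
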